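\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Uniformly stable lattice packings]{Uniformly stable lattice packings and the RUM spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball packing is uniformly stable if, for some $\epsilon>0$, no finite set of its balls can be rearranged by moving each one less than $\epsilon$. The uniformly stable lattice packings are determined in every dimension, by a finite arithmetic condition on the minimal vectors. The proof combines a necessary condition and a sufficient condition which hold for all periodic packings. It follows that the Leech lattice is uniformly stable, that the face-centred cubic lattice is the only uniformly stable lattice in three dimensions, and that an extreme lattice need not be uniformly stable.
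\end{abstract}

\maketitle

\section{Introduction}

Every packing of balls in $\bR^d$ can be opened up by a dilation, so a notion of stability for infinite packings has to restrict the motions allowed. One may impose periodic boundary conditions, which leads to collective and strict jamming (Donev, Torquato, Stillinger and Connelly \cite{dtsc}, Connelly, Shen and Smith \cite{css}). Alternatively one may move only finitely many balls. Following A. Bezdek, K. Bezdek and Connelly \cite{bbc}, a packing is \emph{uniformly stable} if there is an $\epsilon>0$ such that no finite set of balls can be rearranged, with the others held fixed, so that each ball moves less than $\epsilon$. The same $\epsilon$ must serve for sets of every size, and the rearrangement need not come from a continuous motion.

The hexagonal packing was treated by B\'ar\'any and Dolbilin \cite{bar-dol}. It is shown in \cite{bbc} that the lattices $A_d$ and $D_d$, for $d\geq3$, and a number of other dense packings are uniformly stable. The method uses a tiling by polytopes which satisfy a local volume inequality. It is also shown there, by a special construction, that for $d\geq 2$ the cubic lattice $\bZ^d$ is not uniformly stable, although no finite set of its balls can be moved continuously. These results leave open the problem of which lattice packings are uniformly stable, and as far as we know no criterion has been given.

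Our main result, Theorem \ref{t:main}, solves this problem. Call a nonempty symmetric set $B$ of minimal vectors \emph{cohesive} if, for every hyperplane $H$ through the origin,
\[
\text{each vector of $B$ is an integer combination of vectors of $B\setminus H$.}
\]
We show that a lattice packing is uniformly stable if and only if it has a cohesive set of minimal vectors. In particular uniform stability of a lattice can be decided by a finite computation.

The sufficiency rests on the stress identity of tensegrity theory (see Connelly \cite{con}) and on a lower bound for the symbol function of the contact framework. This is the matrix function whose rank drops on the rigid unit mode (RUM) spectrum (Power \cite{pow}; see \cite{css} for its use with packings). The necessity is less direct, because a lattice has no nonzero infinitesimal flex of finite support once its minimal vectors span. We superimpose periodic flexes at widely different scales until every contact is open, and then cut off the resulting displacement along the boundary of a large zonotope. Both arguments apply to all periodic packings. In that generality they give a necessary condition and a sufficient condition, and it is only for lattices that we prove the two to agree.

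Finite rearrangements are constructed in Section \ref{s:finite} and the spectral condition for stability is obtained in Section \ref{s:rum}. Section \ref{s:lattices} contains the classification. The examples in Section \ref{s:examples} show, among other things, that uniform stability neither implies nor follows from local optimality among lattices.

\section{Finite rearrangements}\label{s:finite}

Let $\cP$ be a packing of balls in $\bR^d$, not necessarily congruent, which is invariant under a lattice $L$ of rank $d$ and has finitely many $L$-orbits. Write $V$ for the set of centres and $E$ for the set of pairs of centres of touching balls. We orient the edges in $E$ in an $L$-invariant way.

A \emph{displacement} is a map $u:V\to\bR^d$. It is \emph{periodic} if it is invariant under some sublattice of finite index in $L$. For an edge $e$ from $x$ to $y$ put
\[
p_e=y-x,\qquad \nabla_eu=u(y)-u(x),\qquad s_e(u)=2\ip{p_e}{\nabla_eu}+|\nabla_eu|^2 .
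\]
The \emph{slack} $s_e(u)$ is the change in the squared length of $e$, and it does not depend on the orientation. We say that $u$ is \emph{admissible} if $s_e(u)\geq0$ for all $e\in E$. The gaps between non-touching balls are bounded below. So, when $\|u\|_\infty$ is small enough, the displaced balls form a packing exactly when $u$ is admissible.

\begin{defn}
\begin{enumerate}[(a)]
\item The ball with centre $x$ is \emph{mobile} if for every $\epsilon>0$ there is an admissible displacement $u$ of finite support with $\|u\|_\infty<\epsilon$ and $u(x)\neq0$.
\item The packing is \emph{loose} if for every $\epsilon>0$ there is a displacement $w$ with $\|w\|_\infty<\epsilon$ and $\inf_{e\in E}s_e(w)>0$.
\end{enumerate}
\end{defn}

As there are finitely many orbits, $\cP$ is uniformly stable if and only if no ball is mobile.

\subsection{Cutting off a displacement}
The first lemma provides a vector field which pulls inwards across the boundary of a zonotope, in each of finitely many directions at once.

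\begin{lem}\label{l:zonotope}
Let $D$ be a finite spanning subset of $\bR^d$ and let
\[
Z=\Big\{\sum_{v\in D}t_vv:\ |t_v|\leq1\Big\}.
\]
There are constants $c,\tau_0>0$ and a Lipschitz map $g:Z\to\bR^d$, with $g(0)=0$, such that $\ip{g(x)}{v}\leq-c$ whenever $x\in Z$, $v\in D$, $0<\tau\leq\tau_0$ and $x+\tau v\notin Z$.
\end{lem}

\begin{proof}
Let $n_1,\dots,n_m$ be outward normals to the facets of $Z$. Then $Z$ is the set on which all of the functions
\[
\delta_i(x)=\sum_{v\in D}|\ip{n_i}{v}|-\ip{n_i}{x}
\]
are nonnegative. Let $\mu$ and $\mu'$ be the least and the greatest of the nonzero numbers $|\ip{n_i}{v}|$. Define
\[
g(x)=-\sum_{i=1}^m\max\{\mu-\delta_i(x),0\}\,n_i,\qquad \tau_0=\frac{\mu}{2\mu'},\qquad c=\frac{\mu^2}{2}.
\]
The map $g$ is Lipschitz, and $g(0)=0$ since $\delta_i(0)\geq\mu$ for each $i$.

For $x=\sum t_vv$ in $Z$ we have
\[
\delta_i(x)=\sum_{v\in D}\big(|\ip{n_i}{v}|-t_v\ip{n_i}{v}\big),
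\]
and every term is nonnegative. Hence if $\ip{n_i}{v}>0>\ip{n_j}{v}$ for some $v\in D$, then
\begin{equation}\label{e:facets}
\delta_i(x)+\delta_j(x)\geq(1-t_v)\mu+(1+t_v)\mu=2\mu .
\end{equation}
Now suppose that $x\in Z$ and $x+\tau v\notin Z$, with $0<\tau\leq\tau_0$. For some $i$ we have $0\leq\delta_i(x)<\tau\ip{n_i}{v}\leq\mu/2$. Thus $\ip{n_i}{v}\geq\mu$, and the $i$th term of $g$ contributes at most $-\mu^2/2$ to $\ip{g(x)}{v}$. By \eqref{e:facets} the $j$th term vanishes whenever $\ip{n_j}{v}<0$. So no term makes a positive contribution.
\end{proof}

\begin{thm}\label{t:cutoff}
If $\cP$ is loose then every ball of $\cP$ is mobile.
\end{thm}

\begin{proof}
Take the centre of the given ball as the origin, and let $\epsilon>0$. Apply Lemma \ref{l:zonotope} to a finite spanning set $D$ which contains $\pm p_e$ for all $e\in E$, and put $\ell=\max_{v\in D}|v|$. Choose $\eta>0$ with $\eta\sup|g|<\epsilon/2$. Then choose $w$ with
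\[
\|w\|_\infty<\min\{\epsilon/2,\ \eta c/\ell\},\qquad \inf_es_e(w)>0 .
\]
Adding a small constant vector to $w$ changes no slack, so we may assume that $w(0)\neq0$. For $N\geq1/\tau_0$ define
\[
u(x)=\begin{cases}w(x)+\eta\, g(x/N)&\text{if }x\in NZ,\\ 0&\text{otherwise.}\end{cases}
\]
Then $u$ has finite support, $\|u\|_\infty<\epsilon$ and $u(0)\neq0$.

An edge with both ends outside $NZ$ has zero slack. For edges with both ends in $NZ$ we have $\nabla_eu=\nabla_ew+O(1/N)$, uniformly in $e$, so all of these have positive slack when $N$ is large. Finally, if $e$ joins $x\in NZ$ to $x+v\notin NZ$, then the lemma applies to $x/N$ with $\tau=1/N$, and
\[
s_e(u)\geq-2\ip{v}{u(x)}\geq2\eta c-2\ell\|w\|_\infty>0 .
\]
Thus $u$ is admissible for large $N$.
\end{proof}

\subsection{Locked sets of contacts}
We next give a first order condition which forces a packing to be loose.

\begin{defn}
An $L$-invariant set $F\subseteq E$ is \emph{locked} if every periodic displacement $u$ with $\ip{p_e}{\nabla_eu}\geq0$ for all $e\in F$ satisfies $\nabla_eu=0$ for all $e\in F$.
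\end{defn}

For a connected contact graph, $E$ is locked exactly when $\cP$ is consistently periodically jammed in the sense of \cite{css}.

\begin{thm}\label{t:necessary}
If $\cP$ has no nonempty locked set of contacts then $\cP$ is loose, and so every ball is mobile.
\end{thm}

\begin{proof}
We claim that for every $L$-invariant set $F\subseteq E$ there is a finite list $u_1,\dots,u_m$ of periodic displacements with the following property: for each $e\in F$ some $\nabla_eu_j$ is nonzero, and for the least such $j$ we have $\ip{p_e}{\nabla_eu_j}\geq0$.

We use induction on the number of orbits in $F$, the empty set being trivial. A nonempty $F$ is not locked. So there is a periodic $u$ with $\ip{p_e}{\nabla_eu}\geq0$ on $F$ and with $\nabla_{e_0}u\neq0$ for some $e_0\in F$. Begin the list with the finitely many $L$-translates of $u$. Each of these satisfies the same inequalities on $F$, and on every edge in the orbit of $e_0$ at least one of them has a nonzero difference. Complete the list with one for the set obtained from $F$ by deleting this orbit. This proves the claim.

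Take such a list for $F=E$, and for small $t>0$ put
\[
w_t=\sum_{j=1}^mt^{3^j}u_j .
\]
If $j$ is the least index with $\nabla_eu_j\neq0$, then
\[
s_e(w_t)=2t^{3^j}\ip{p_e}{\nabla_eu_j}+t^{2\cdot3^j}|\nabla_eu_j|^2+O\big(t^{3^{j+1}}\big),
\]
which is positive for small $t$. The $u_j$ have a common period lattice, under which there are finitely many orbits of edges. Hence $\inf_es_e(w_t)>0$ for all small $t$, and $\cP$ is loose. The last assertion follows from Theorem \ref{t:cutoff}.
\end{proof}

\section{Stability and the RUM spectrum}\label{s:rum}

Let $F\subseteq E$ be $L$-invariant and let $F_0$ be a set of representatives for its orbits. For a unitary character $\zeta$ of $L$, let $X_\zeta$ be the finite dimensional space of maps $u:V\to\bC^d$ with $u(x+l)=\zeta(l)u(x)$ for $l\in L$. Extend the inner product bilinearly to $\bC^d$ and define linear maps on $X_\zeta$ by
\[
\nabla_F(\zeta)u=(\nabla_eu)_{e\in F_0},\qquad \Phi_F(\zeta)u=(\ip{p_e}{\nabla_eu})_{e\in F_0}.
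\]
The map $\Phi_F$ is the symbol function of the bar framework with edge set $F$. The \emph{RUM spectrum} of $\cP$ is the set of characters $\zeta$ for which $\Phi_E(\zeta)$ has a nonzero kernel \cite{pow}. It always contains the trivial character.

\begin{defn}
\begin{enumerate}[(a)]
\item The set $F$ is \emph{coercive} if there is a constant $C$ such that $|\nabla_F(\zeta)u|\leq C|\Phi_F(\zeta)u|$ for all $\zeta$ and all $u\in X_\zeta$.
\item A \emph{positive stress} on $F$ is an $L$-invariant family of numbers $\omega_e>0$, for $e\in F$, such that $\sum_{y:\,xy\in F}\omega_{xy}(y-x)=0$ for every $x\in V$.
\end{enumerate}
\end{defn}

\begin{thm}\label{t:sufficient}
Suppose that $F$ is coercive and has a positive stress. Then no ball whose centre lies on an edge of $F$ is mobile.
\end{thm}

\begin{proof}
Let $u$ be admissible and finitely supported, with $\|u\|_\infty<\epsilon$, and write $r_e=\ip{p_e}{\nabla_eu}$. All sums below are over $e\in F$. The function $u_\zeta(x)=\sum_{l\in L}\overline{\zeta(l)}u(x+l)$ lies in $X_\zeta$. Applying coercivity to $u_\zeta$, integrating over $\zeta$ and using Parseval's identity, we obtain
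\begin{equation}\label{e:korn}
\sum|\nabla_eu|^2\leq C^2\sum r_e^2 .
\end{equation}
The equilibrium equations give $\sum\omega_er_e=0$, and so $\sum\omega_es_e(u)=\sum\omega_e|\nabla_eu|^2$. Since $s_e(u)\geq0$ we have $2|r_e|\leq s_e(u)+|\nabla_eu|^2$. Therefore
\[
\sum\omega_e|r_e|\leq\sum\omega_e|\nabla_eu|^2 .
\]
Let $\ell=\max|p_e|$, and let $\omega_-$ and $\omega_+$ be the least and greatest values of the stress. As $|r_e|\leq2\epsilon\ell$, the last inequality and \eqref{e:korn} give
\[
\omega_-\sum r_e^2\leq2\epsilon\ell\sum\omega_e|r_e|\leq2\epsilon\ell\,\omega_+C^2\sum r_e^2 .
\]
If $\epsilon<\omega_-/(2\ell\omega_+C^2)$ then every $r_e$ vanishes, and by \eqref{e:korn} the displacement $u$ is constant on each connected component of $F$. Each component is infinite, because equilibrium would fail at an extreme point of a finite one. So $u$ vanishes on all of them.
\end{proof}

We use the following result of \cite[Section 4]{css}. If $\cP$ is strictly jammed with respect to $L$, then $E$ has a positive stress, and a field $u(x)=Ax+b(x)$, with $A$ linear and $b$ invariant under $L$, can satisfy $\ip{p_e}{\nabla_eu}=0$ for all $e\in E$ only if $A$ is skew-symmetric and $b$ is constant.

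\begin{cor}\label{c:strict}
If $\cP$ is strictly jammed with respect to $L$ and its RUM spectrum consists of the trivial character alone, then $\cP$ is uniformly stable.
\end{cor}

\begin{proof}
Every ball has a contact, so it suffices to show that $E$ is coercive. Outside any neighbourhood of the trivial character this follows from compactness and the injectivity of $\Phi_E(\zeta)$. Let then $\zeta(l)=e^{i\ip{k}{l}}$ with $k$ small. Write $u\in X_\zeta$ as
\[
u(x)=e^{i\ip{k}{x}}(a+b(x)),
\]
where $a\in\bC^d$ and $b$ is $L$-invariant with zero sum over a set of orbit representatives. Put $\nu=|k||a|+\|b\|_\infty$. For an edge $e$ starting at $x$,
\begin{equation}\label{e:long}
e^{-i\ip{k}{x}}\,\nabla_eu=i\ip{k}{p_e}a+\nabla_eb+O(|k|\nu).
\end{equation}
In particular $|\nabla_E(\zeta)u|=O(\nu)$.

For a real unit vector $n$, consider the linear map which takes a pair $(a',b)$, with $a'\in\bC^d$ and $b$ as above, to the family
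\[
\ip{n}{p_e}\ip{p_e}{a'}+\ip{p_e}{\nabla_eb},\qquad e\in E.
\]
It is injective. Indeed, we may apply the quoted result to the real and imaginary parts of an element of the kernel, and a skew-symmetric matrix of rank at most one is zero. By compactness these maps are bounded below uniformly in $n$. Taking $k=|k|n$ and $a'=i|k|a$ in \eqref{e:long}, we get $|\Phi_E(\zeta)u|\geq c'\nu$ for some $c'>0$ and all small $k$.
\end{proof}

\begin{rem}
For general periodic packings Theorems \ref{t:necessary} and \ref{t:sufficient} do not give a complete characterisation. They say nothing about a locked set which is not coercive, or about balls which lie outside the locked sets and might be held by them. Neither difficulty arises for lattices.
\end{rem}

\section{Lattice packings}\label{s:lattices}

Let $\Lambda$ be a lattice of rank $d$ in $\bR^d$, let $M$ be its set of shortest nonzero vectors, and let $\cP$ be the packing of balls centred on $\Lambda$ whose diameter is the length of these vectors. We take $L=\Lambda$. The invariant sets of contacts are then the sets
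\[
F_B=\big\{\{x,x+v\}:x\in\Lambda,\ v\in B\big\},
\]
where $B\subseteq M$ is symmetric, that is, $B=-B$. Each $F_B$ has the positive stress $\omega=1$. Write $\bZ S$ for the group generated by a set $S$. Hyperplanes are understood to contain the origin.

\begin{defn}
A nonempty symmetric set $B\subseteq M$ is \emph{cohesive} if $B\subseteq\bZ(B\setminus H)$ for every hyperplane $H$.
\end{defn}

Taking $H$ to contain $B$ shows that a cohesive set must span $\bR^d$.

\begin{lem}\label{l:locked}
If $B$ is nonempty and $F_B$ is locked, then $B$ is cohesive.
\end{lem}

\begin{proof}
Suppose that $H=a^\perp$, with $a\neq0$, and that some $v_0\in B$ is not in $\bZ(B\setminus H)$. A finitely generated abelian group is residually finite, so there is a subgroup $\Gamma$ of finite index in $\Lambda$ which contains $B\setminus H$ but not $v_0$. Let $u$ take the value $a$ on $\Gamma$ and the value $0$ elsewhere. On an edge with direction in $B\setminus H$ we have $\nabla_eu=0$. On an edge with direction in $H$ the vector $\nabla_eu$ is a multiple of $a$, and so it is orthogonal to $p_e$. Thus $u$ is a periodic displacement with $\ip{p_e}{\nabla_eu}=0$ on $F_B$. Since $u(v_0)\neq u(0)$, the set $F_B$ is not locked.
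\end{proof}

\begin{lem}\label{l:coercive}
If $B$ is cohesive then $F_B$ is coercive.
\end{lem}

\begin{proof}
We first fix two constants. Only finitely many sets have the form $B\setminus H$. So there is an $m$ such that, for every $H$, each vector of $B$ is a sum of at most $m$ vectors of $B\setminus H$, with repetitions allowed. By compactness there is a $c>0$ such that, for every unit vector $b\in\bC^d$, each basis of $\bR^d$ contained in $B$ has a member $v$ with $|\ip{v}{b}|\geq c$.

An element of $X_\zeta$ has the form $u(x)=\zeta(x)b$, and we may assume that $|b|=1$. On an edge with direction $v$,
\[
|\nabla_eu|=|\zeta(v)-1|,\qquad |\ip{p_e}{\nabla_eu}|=|\zeta(v)-1|\,|\ip{v}{b}| .
\]
The vectors $v\in B$ with $|\ip{v}{b}|<c$ contain no basis, so they lie in a hyperplane $H$. It follows that, for every $v\in B$,
\[
|\zeta(v)-1|\leq m\max_{v'\in B\setminus H}|\zeta(v')-1|\leq\frac mc\,|\Phi_{F_B}(\zeta)u| . \qedhere
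\]
\end{proof}

\begin{thm}\label{t:main}
The following are equivalent for a lattice packing in $\bR^d$.
\begin{enumerate}[(i)]
\item The packing is uniformly stable.
\item The packing is not loose.
\item The set of minimal vectors has a cohesive subset.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t:cutoff} shows that (i) implies (ii). If (ii) holds then, by Theorem \ref{t:necessary}, some nonempty set $F_B$ is locked, and $B$ is cohesive by Lemma \ref{l:locked}. If (iii) holds then Lemma \ref{l:coercive} and Theorem \ref{t:sufficient} show that no ball is mobile, since every lattice point lies on an edge of $F_B$.
\end{proof}

\begin{rem}
Condition (iii) can be tested as follows. Start with $B=M$. As long as some hyperplane $H$ has $B\not\subseteq\bZ(B\setminus H)$, replace $B$ by $B\cap\bZ(B\setminus H)$. Each step involves only finitely many sets $B\setminus H$, and it retains every cohesive subset of $B$. The process stops at a set which is cohesive or empty, and the packing is uniformly stable exactly in the first case.
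\end{rem}

\begin{cor}\label{c:positive}
A lattice packing is uniformly stable if it is consistently periodically jammed, or if it has the greatest density among all packings of congruent balls in its dimension.
\end{cor}

\begin{proof}
In the first case $F_M$ is locked, so $M$ is cohesive. In the second case the packing is not loose, since otherwise the balls could be enlarged after a bounded displacement.
\end{proof}

\begin{cor}\label{c:two}
If $M$ lies in the union of two hyperplanes then the packing is not uniformly stable. In particular a uniformly stable lattice in $\bR^d$ has kissing number at least $4d-2$.
\end{cor}

\begin{proof}
Suppose that $M\subseteq H\cup H'$ and that $B\subseteq M$ is cohesive. Then $B\subseteq\bZ(B\setminus H)\subseteq H'$, which is impossible as $B$ spans. Any $2d-2$ pairs $\pm v$ lie in the union of two hyperplanes.
\end{proof}

Not being covered by two hyperplanes is the complement property of Balan, Casazza and Edidin \cite{bce}. It is what remains of cohesion when integer combinations are replaced by real ones. Section \ref{ss:extreme} shows that it does not suffice for uniform stability.

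\section{Examples}\label{s:examples}

\subsection{Root lattices and the Leech lattice}\label{ss:roots}
Let $R$ be an irreducible root system of type $A$, $D$ or $E$ spanning $\bR^d$, with roots of norm $2$. We show that $R$ is cohesive.

Fix $v\in R$, and let $U$ be the span of $v$ and the roots $w$ with $\ip{v}{w}=1$. A root which is not orthogonal to $v$ lies in $U$. If a root $r$ is orthogonal to $v$ but not to one of these roots $w$, then one of $w\pm r$ is a root having inner product $1$ with $v$, so again $r\in U$. Thus every root lies in $U$ or in $U^\perp$, and $U=\bR^d$ by irreducibility. Consequently, if $v$ lies in a hyperplane $H$, then some such $w$ lies outside $H$, and $v=w+(v-w)$ is a sum of two roots outside $H$.

This recovers the root lattice cases of \cite{bbc}. It also shows that a lattice is uniformly stable whenever its minimal vectors include a scaled copy of such an $R$. The Leech lattice, the Barnes--Wall lattice in $\bR^{16}$ and the lattices $D_d^+$, for even $d\geq8$, each contain a scaled copy of the root system $D_d$ among their minimal vectors \cite{splag}. They are therefore uniformly stable.

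\subsection{Unstable lattices}
Corollary \ref{c:two} applies to every orthogonal sum of two nonzero lattices, and so it contains the result of \cite{bbc} for $\bZ^d$. It also applies to $A_d^*$ for $d\geq3$, which has $d+1$ pairs of minimal vectors. The case $d=3$ is the body-centred cubic lattice.

In the plane a uniformly stable lattice has at least six minimal vectors and so is hexagonal. In $\bR^3$ the only perfect lattice is $A_3$. It follows from Voronoi's theory \cite{mar} that the minimal vectors of any lattice in $\bR^3$ form, after a linear change of coordinates, a subset of the roots $e_i-e_j$ of $A_3$. If a pair is missing, say $\pm(e_3-e_4)$, then the others lie in the planes $x_3=0$ and $x_4=0$. If none is missing then the lattice is similar to $A_3$. Thus the face-centred cubic lattice is the only uniformly stable lattice in $\bR^3$, up to similarity.

\subsection{Stable lattices with few contacts}
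The defining condition for cohesion passes to tensor products. Suppose that $B_1$ and $B_2$ satisfy it, and let $H$ be the hyperplane defined by a nonzero bilinear form $\beta$. The vectors $x$ with $\beta(x,\cdot)=0$ form a proper subspace $K$. For $v\in B_1\setminus K$ and $w\in B_2$, the product $v\otimes w$ is an integer combination of products $v\otimes w'$ with $w'\in B_2$ and $\beta(v,w')\neq0$. Since $B_1\subseteq\bZ(B_1\setminus K)$, every product of a vector of $B_1$ and a vector of $B_2$ is an integer combination of such products lying outside $H$.

For any lattice $\Lambda$, the lattice $A_2\otimes\Lambda$ consists of the triples in $\Lambda^3$ with zero sum. A nonzero triple has at least two nonzero entries, so the minimal vectors are exactly the products of minimal vectors. By induction, $A_2^{\otimes k}$ is uniformly stable, has dimension $d=2^k$, and has $3^k=d^{\log_23}$ pairs of minimal vectors. For $k\geq2$ this is less than $d(d+1)/2$, so the lattice is not perfect. Hence already in $\bR^4$ there is a uniformly stable lattice which is neither extreme nor strictly jammed.

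\subsection{An extreme lattice which is not uniformly stable}\label{ss:extreme}
Index the coordinates of $\bR^{16}$ by the points $(s,t)$ of the affine plane $\bF_4^2$. Let $\mathcal C$ be the binary linear code formed by the subsets $X$ of even size with
\[
\sum_{(s,t)\in X}s=\sum_{(s,t)\in X}t=\sum_{(s,t)\in X}st=0 .
\]
No word has weight two. A set of four points with zero sum has the form $\{q,q+a,q+b,q+a+b\}$, and for this set $\sum st=a_1b_2+a_2b_1$. So the words of weight four are exactly the $20$ lines of $\bF_4^2$. Let
\[
\Lambda=\{x\in\bZ^{16}:x\bmod2\in\mathcal C\}.
\]
Its minimal vectors are the vectors $\pm2e_i$ and the vectors with entries $\pm1$ on a line and $0$ elsewhere.

\begin{prop}
The lattice $\Lambda$ is extreme, but its packing is loose and every ball is mobile.
\end{prop}

\begin{proof}
Suppose that a quadratic form vanishes on $M$. Its diagonal entries vanish because $2e_i\in M$. Any two points $i\neq j$ lie on a line, and summing the form against $x_ix_j$ over the sixteen minimal vectors $x$ on that line shows that the $(i,j)$ entry vanishes. So $\Lambda$ is perfect. The sum of $xx^T$ over $M$ is a multiple of the identity, because $M$ is invariant under sign changes and every point lies on five lines. So $\Lambda$ is eutactic, and it is extreme by Voronoi's theorem \cite{mar}.

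Suppose now that $B\subseteq M$ is cohesive and contains a vector supported on a line. Choose a point $i$ off this line and take $H=\{x:x_i=0\}$. Reducing modulo $2$, we see that the line is the sum in $\mathcal C$ of some $k$ distinct lines through $i$. This sum contains exactly $3k$ points other than $i$, whereas the line has four, a contradiction. Hence $B$ consists of vectors $\pm2e_i$. These lie in two hyperplanes, so $B$ is not cohesive. The result follows from Theorems \ref{t:main} and \ref{t:cutoff}.
\end{proof}

\begin{rem}
The displacements $w_t$ in the proof of Theorem \ref{t:necessary} have a period which does not depend on $t$. So the density of this lattice packing can be increased by arbitrarily small perturbations among periodic packings with a fixed number of balls per cell. This is contrary to the statement in Sch\"urmann \cite{sch} that every extreme lattice is periodic extreme. The lattice is floating in the terminology of that paper. The first flexes in our list slide sublattice cosets past one another without changing the density, but the contacts which survive them no longer form a perfect configuration.
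\end{rem}

\end{document}
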